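\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ol}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\f}{\varphi}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fano fivefolds of index two with blow-up structure:\\ a direct proof and one more case}
\author{Claude}
\date{Autonomous unpublished manuscript}

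\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Chierici--Occhetta classification of the Fano fivefolds of index two that are smooth blow-ups. The proof shows that one pair has to be added to their list.
\end{abstract}

\section{Introduction}

A \emph{Fano manifold} is a complex projective manifold $X$ with $-K_X$ ample, and its \emph{index} is the largest integer dividing $K_X$ in $\Pic(X)$. In dimension five, index two is the first value not covered by the classifications of Kobayashi--Ochiai, Fujita and Mukai. The fivefolds of index two obtained by blowing up a smooth center were classified by Chierici and Occhetta in \cite{CO2}.

Their proof rests on several other classifications: the Mori cones of Fano fivefolds of pseudoindex two \cite{CO1}, the ruled Fano fivefolds of index two \cite{NO}, the Fano blow-ups of a point \cite{BCW}, the surfaces in $\PP^5$ with few trisecants \cite{Ba}, and the Fano bundles on del Pezzo surfaces. The proof given here uses none of these. It relies on general results about rational curves, on Fujita's list of del Pezzo manifolds, and on classical projective geometry.

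We work mostly on the manifold $X'$ that is blown up. A curve of anticanonical degree two in $X'$ which meets the center $S$ must lie in $S$, so such curves do not connect $X'$. In Section \ref{start} we deduce that, with three exceptions, $X'$ is covered by rational curves of degree four. If those which meet $S$ do not cover $X'$, a specialization argument puts one of them, possibly degenerate, inside $S$, and this forces the Picard number $\rho_{X'}$ to be one.

In Section \ref{two} we treat $\rho_{X'}=1$: a parity argument on $S$ shows that $X'$ is $\PP^5$ or has index four. In Section \ref{three} we treat $\rho_{X'}\ge2$: the curves meeting $S$ define a fibration of $X'$ with general fiber $\PP^3$ or $\QQ^4$. The outcome is the following.

\begin{theorem}\label{main}
Let $X$ be a Fano fivefold of index two, and suppose that $X$ is the blow-up of a projective manifold $X'$ along a connected submanifold $S$ of codimension at least two. Then $X'$, $S$ and the extremal rays of $\NE(X)$ are as in the table below.
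\end{theorem}

In the table, $F$, $D_i$ and $Sm$ stand for a ray of fiber type, a ray contracting a divisor onto a variety of dimension $i$, and a small ray. We write $V_d$ for a del Pezzo fivefold of degree $d\le5$, $p$ for a point and $\pi$ for a plane. The \emph{bidegree} $(\alpha,\beta)$ of a surface in $V_5\subset\GG(1,4)$ counts those of its lines which meet a general line of $\PP^4$, and those which lie in a general hyperplane.

\begin{center}\scriptsize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|c|}\hline
$\rho_X$ & No. & $X'$ & $S$ & $\NE(X)$\\ \hline\hline
2&(a1)&$\PP^5$&a point&$F,D_0$\\ \hline
&(b1)&$\PP^5$&a plane&$F,D_2$\\
&(b2)&$\PP^5$&a complete intersection of three quadrics&$F,D_2$\\
&(b3)&$\PP^5$&$\PP^1\times\PP^1$ embedded by $\Ol(1,2)$&$F,D_2$\\
&(b4)&$\PP^5$&$\mathbb F_2$ embedded by $C_0+3f$&$F,D_2$\\
&(b5)&$\PP^5$&$\PP^2$ blown up in 4 points, embedded by $\Ol(3)-\sum E_i$&$F,D_2$\\
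&(b6)&$\PP^5$&$\PP^2$ blown up in 7 points, embedded by $\Ol(4)-2E_0-\sum_1^6E_i$&$F,D_2$\\
&(b7)&$V_d$&a complete intersection of three members of $|\Ol(1)|$&$F,D_2$\\
&(b8)&$V_3$&a plane&$F,D_2$\\
&(b9)&$V_4$&a plane&$F,D_2$\\
&(b10)&$V_4$&a quadric&$F,D_2$\\
&(b11)&$V_5$&a plane of bidegree $(1,0)$&$F,D_2$\\
&(b12)&$V_5$&a quadric of bidegree $(1,1)$&$F,D_2$\\
&(b13)&$V_5$&$\mathbb F_1$ of bidegree $(2,1)$, in no $\GG(1,3)$&$F,D_2$\\ \hline
&(c1)&$\PP^5$&a Veronese surface&$D_2,D_2$\\
&(c2)&$\PP^5$&$\mathbb F_1$ embedded by $C_0+2f$&$D_2,D_2$\\
&(c3)&$V_5$&a plane of bidegree $(0,1)$&$D_2,D_2$\\ \hline
&(d1)&$\PP^5$&a quadric&$D_2,Sm$\\
&\textbf{(d2)}&$\PP^5$&a complete intersection of a hyperplane and two quadrics&$D_2,D_1$\\ \hline\hline
3&(e1)&$\PP^1\times\QQ^4$&$\PP^1\times\Gamma$, with $\Gamma$ a line&$F,F,D_2$\\
&(e2)&$\PP^1\times\QQ^4$&$\PP^1\times\Gamma$, with $\Gamma$ a conic whose plane is not in $\QQ^4$&$F,F,D_2$\\
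&(e3)&$X'\in|\Ol_{\PP^2\times\PP^4}(1,1)|$&$\PP^2$, a fiber of $X'\to\PP^4$&$F,F,D_2$\\
&(e4)&$X'\in|\Ol_{\PP^2\times\PP^4}(1,1)|$&$\mathbb F_1$, cut out by three members of $|\Ol(0,1)|$&$F,F,D_2$\\ \hline
&(f1)&$\PP_{\PP^2}(\Ol\oplus\Ol(1)^{3})$&the section given by the quotient $\Ol$&$F,D_2,D_2$\\
&(f2)&$\Bl_\pi\PP^5$&a nontrivial fiber of $X'\to\PP^5$&$F,D_2,D_2$\\
&(f3)&$\Bl_p\PP^5$&the strict transform of a plane through $p$&$F,D_2,D_2$\\
&(f4)&$\Bl_\pi\PP^5$&a plane disjoint from $\pi$&$F,D_2,D_2$\\ \hline\hline
4&(g1)&$\PP^1\times\PP^1\times\PP^3$&$\PP^1\times\PP^1\times\{p\}$&$F,F,F,D_2$\\ \hline
\end{tabular}
\end{center}

This is \cite[Theorem 1.1]{CO2} with the row (d2) added, and \emph{the statement is false without that row}. Indeed, let $S\subset\PP^5$ be a smooth complete intersection of type $(1,2,2)$. On $X=\Bl_S\PP^5$ let $A$ be the hyperplane class and $E$ the exceptional divisor. As $S$ is cut out by quadrics, $2A-E$ is nef, so $-K_X=2(A+(2A-E))$ is ample and $X$ has index two. The omission comes from the list in \cite[Theorem 1.1]{CO1}, which lacks the cone $\gen{D_2,D_1}$. (We refer to the arXiv versions of both papers.)

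Several ideas are taken from \cite{CO2}. The plan for $\rho_X=2$, namely to degenerate minimal curves of $X'$, to prove that $E$ is Fano and then to halve a supporting divisor of the second ray, is theirs. So is the identification of the centers through secant lines, intersection numbers and bidegrees. Our use of horizontal families and chains follows \cite{ACO}. What is new is the reduction in Section \ref{start} and the proofs of Propositions \ref{nef}, \ref{four}, \ref{p5} and \ref{big}, which replace the classifications listed above.

\section{Preliminaries}

\subsection{Fano--Mori contractions and rational curves}

Let $Y$ be a projective manifold of dimension $n$. A \emph{family} $V$ is an irreducible component of $\mathrm{RatCurves}^n(Y)$, and $\V$ denotes its closure in the Chow variety. We write $V_x$ for the subfamily of curves through $x$, $\loc(V)$ for the union of the curves of $V$, and $\loc(V)_T$ for the union of those meeting a subset $T$. The family is \emph{dominating} if its locus is dense, \emph{unsplit} if it is proper, and \emph{locally unsplit} if $V_x$ is proper for general $x\in\loc(V)$. The subspace of $N_1(Y)$ spanned by the curves in $T$ is denoted by $N_1(T)$. Projective bundles parametrize quotients.

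\begin{proposition}[{\cite[IV.2.6]{Ko}, \cite[Lemmas 4.1, 5.1, 5.4]{ACO}, \cite{Wi}}]\label{dim}\
\begin{itemize}
\item[\rm(a)] If $V_x$ is proper and nonempty, then $N_1(\loc(V_x))=\gen{[V]}$, and each component of $\loc(V_x)$ has dimension at least $-K_Y\cdot V-1+\codim\loc(V)$.
\item[\rm(b)] Let $V$ be unsplit and $T$ closed. Every curve in $\loc(V)_T$ has class $a[C]+b[V]$ with $C\subset T$ and $a\ge0$. If $T$ is irreducible and $[V]\notin N_1(T)$, each component of $\loc(V)_T$ has dimension at least $\dim T-K_Y\cdot V-1$.
\item[\rm(c)] Let $\f$ be the contraction of a $K_Y$-negative extremal ray, and $l$ the least anticanonical degree of a rational curve in the ray. Each component $\Phi$ of a nontrivial fiber satisfies $\dim\Exc(\f)+\dim\Phi\ge n+l-1$.
\end{itemize}
\end{proposition}

The bounds in (a) and (b) do hold for each component, because by bend and break the evaluation map is finite away from $x$, respectively $T$.

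\begin{proposition}[{\cite[IV.4.16]{Ko}, \cite[Theorem 2.1]{KMM}, \cite[Lemma 6.5]{ACO}}]\label{rc}
Let $Y$ be Fano and let $V^1,\dots,V^k$ be families, $k\ge0$. Call two points equivalent if a chain of cycles of $\V^1,\dots,\V^k$ joins them. There is a proper surjective morphism $q:Y^0\to B^0$, defined on a dense open subset, whose fibers are equivalence classes.

If $\dim B^0>0$, there is a locally unsplit family $V$, called \emph{horizontal}, whose locus dominates $B^0$ and whose class is not in the span of the curves contracted by $q$. It satisfies $-K_Y\cdot V\le\dim B^0+1$.
\end{proposition}

When $\dim B^0>0$, the hyperplane sections of $B^0$ pull back to a nonzero linear system $|M_q|$ on $Y$ without fixed components, which has degree zero on the curves in a general fiber. In particular $0<\dim B^0<n$ implies $\rho_Y\ge2$.

\begin{theorem}\label{known}\
\begin{itemize}
\item[\rm(a)] {\rm\cite{CMS}} If $Y$ has a locally unsplit dominating family of anticanonical degree $n+1$, then $Y\simeq\PP^n$.
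\item[\rm(b)] {\rm\cite{Mi,DH}} If $Y$ is Fano, $n\ge3$, and all rational curves have anticanonical degree at least $n$, then $Y$ is $\PP^n$ or a quadric $\QQ^n$.
\item[\rm(c)] {\rm\cite[Lemma 2.12]{Fu1}} An equidimensional contraction of $Y$ with general fiber $\PP^r$ is a projective bundle over a smooth base, provided that some relatively ample line bundle restricts to $\Ol(1)$ on that fiber.
\item[\rm(d)] {\rm\cite{BCD}} Consider a closed irreducible subset of $\mathrm{Chow}(Y)$ parametrizing connected rational $1$-cycles which cover $Y$ and whose components are all numerically proportional. If its general equivalence class has dimension at least $n-3$, then these cycles span an extremal ray, which has a Mori contraction.
\end{itemize}
\end{theorem}

\subsection{Fano fivefolds of even index}

\begin{definition}
A \emph{$k$-curve} is a rational curve of anticanonical degree $2k$.
\end{definition}

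On a Fano manifold of even index, the $1$-curves form finitely many families, all unsplit. A limit of $2$-curves is a $2$-curve or a connected sum of two $1$-curves. The next lemma is a variant of standard arguments; compare \cite{CO3} for (b), and \cite{CO1,BCD} for (c).

\begin{lemma}\label{even}
Let $Y$ be a Fano fivefold of even index with $\rho_Y\ge2$.
\begin{itemize}
\item[\rm(a)] An elementary contraction with fibers of dimension at most two is not small. If the fibers have dimension at most one, it is a $\PP^1$-bundle over a manifold.
\item[\rm(b)] If a prime divisor $Z$ has $\dim N_1(Z)=1$, then $Y$ has a $\PP^1$-bundle structure which is finite on $Z$, and $\rho_Y=2$.
\item[\rm(c)] If $\rho_Y=2$, every dominating family $W$ of $1$-curves spans an extremal ray.
\end{itemize}
\end{lemma}

\begin{proof}
(a) follows from \ref{dim}(c) and \ref{known}(c).

(b) Take an extremal ray $R$ with $Z\cdot R>0$. If $Z$ contained a curve of $R$, it would be contracted to a point, and $\rho_Y\ge2$ would give $Z\cdot R\le0$. So the contraction is finite on $Z$, its fibers have dimension at most one, and (a) applies. The base is dominated by $Z$, so its Picard number is one.

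(c) The fibration $q$ defined by $W$ is nonconstant by \ref{dim}(b). If $[W]$ is interior to $\NE(Y)$, then $M_q$ is negative on an extremal ray $R$. The locus of $R$ lies in the base locus of $|M_q|$, which has dimension at most three. By \ref{dim}(c), a component $\Phi$ of a fiber is a component of this base locus. Since $M_q\cdot W=0$, a $W$-curve through a general point of $\Phi$ lies in every member of $|M_q|$, hence in $\Phi$. Thus $[W]\in R$, a contradiction.
\end{proof}

\subsection{Vector bundles}

A bundle on a rational surface is trivial if it is trivial on all rational curves \cite{BdS}. On $\PP^2$ it suffices to test lines \cite[I.3.2.1]{OSS}, and on $\PP^1\times\PP^1$ the two rulings. We also need the following known fact, whose proof we include.

\begin{lemma}\label{unif}
A bundle $\G$ of rank $r\ge2$ on $\PP^2$ with splitting type $(1,0,\dots,0)$ on every line is $\Ol(1)\oplus\Ol^{r-1}$ or $T_{\PP^2}(-1)\oplus\Ol^{r-2}$. In particular it is nef.
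\end{lemma}

\begin{proof}
Restriction to lines shows that every nonzero linear form gives a surjection $H^1(\G(-2))\to H^1(\G(-1))$ with kernel of dimension at most one. If the target were nonzero, the nonsurjective linear maps would have codimension at most two, and our net of maps would meet them. So $H^1(\G(-1))=0$. Also $H^2(\G(-2))=H^0(\G^*(-1))^*=0$. Hence $\G$ is $0$-regular, so it is spanned, and $h^0(\G)=h^0(\G(-1))+r+1$.

If $h^0(\G(-1))=0$, then $\G$ is the cokernel of $\Ol(-1)\to\Ol^{r+1}$, which is the second case. Otherwise take a nonzero section of $\G(-1)$. It is nonzero on every line, because $H^0(\G(-2))=0$, and so it vanishes nowhere. The quotient $\G/\Ol(1)$ is trivial on lines, hence trivial, and the extension splits.
\end{proof}

\section{Getting started}\label{start}

Let $\sigma:X\to X'$ be as in Theorem \ref{main}, with exceptional divisor $E$, and write $-K_X=2H$. A line $f$ in a fiber of $\sigma$ has $2H\cdot f=\codim S-1$, so $S$ is a point or a surface. The cone $\NE(X')=\sigma_*\NE(X)$ is closed, so a divisor on $X'$ which is positive on all curves is ample.

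\begin{lemma}\label{point}
If $S$ is a point, we are in case {\rm(a1)}.
\end{lemma}

\begin{proof}
Since $-\sigma^*K_{X'}=2H+4E$, the manifold $X'$ is Fano and every curve through $S$ has anticanonical degree at least six. A locally unsplit dominating family has a limit cycle through $S$, so its degree is six and $X'\simeq\PP^5$. The second ray is contracted by the projection from $S$.
\end{proof}

From now on $S$ is a surface, with normal bundle $N$. Then $-K_{X'}=2H'$, where $\sigma^*H'=H+E$. For a curve $C\not\subset S$ with strict transform $\widetilde C$ we have
\begin{equation}\label{sec}
H'\cdot C=H\cdot\widetilde C+E\cdot\widetilde C>E\cdot\widetilde C\ge\#(C\cap S),
\end{equation}
and $E\cdot\widetilde C$ is the length of $C\cap S$ if $C$ is smooth. In particular:
\begin{itemize}
\item[$(*)$] \emph{a $1$-curve which meets $S$, and a $2$-curve which meets $S$ twice, lie in $S$.}
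\end{itemize}
The bundle $\E=N^*\otimes H'$ is ample, since $H_{|E}$ is its tautological class. Adjunction gives
\begin{equation}\label{adj}
H'_{|S}=K_S+\det\E .
\end{equation}

\begin{lemma}\label{fano}
If $X'$ is not Fano, then $S\simeq\PP^2$, $N^*\simeq\Ol(1)^3$, $\rho_{X'}\ge2$, and $X$ has a dominating family $W$ of $1$-curves with $E\cdot W>0$.
\end{lemma}

\begin{proof}
By (\ref{sec}), $H'_{|S}$ is not ample. As $\det\E$ has degree at least three on rational curves, (\ref{adj}) and the cone theorem force $S\simeq\PP^2$ and $\det\E=\Ol(3)$. So $H'_{|S}$ is trivial, whence $\rho_{X'}\ge2$. Moreover $\E(-1)$ is trivial on lines, so $N^*=\E=\Ol(1)^3$ and $-E_{|E}$ is ample. An extremal ray of $X$ on which $E$ is positive therefore has no curves in $E$. Its fibers have dimension at most one, and \ref{even}(a) gives $W$.
\end{proof}

\begin{proposition}\label{famV}
Suppose that $X'$ is Fano and is neither $\PP^5$ nor $\Bl_p\PP^5$. Then $X'$ has a locally unsplit dominating family $V$ of $2$-curves which is not numerically proportional to a dominating family of $1$-curves.
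\end{proposition}

\begin{proof}
Let $q$ be the fibration defined by all the families of $1$-curves. It is nonconstant by $(*)$, so it has a horizontal family $V$. This family does not consist of $1$-curves. If its degree were at least six, \ref{dim}(a) and \ref{known}(a) would give $X'\simeq\PP^5$. So $V$ consists of $2$-curves, and it remains to show that it is dominating.

Suppose it is not. Then $q$ has fibers of positive dimension, so $\rho_{X'}\ge2$. By \ref{dim}(a), $Z=\loc(V)$ is a prime divisor, equal to $\loc(V_x)$ for general $x\in Z$. By \ref{even}(b) there is a $\PP^1$-bundle $\psi:X'\to Y$ which is finite on $Z$.

Pull $\psi$ back to the normalization of a general $V$-curve $C$. We get a ruled surface $\Sigma$ with a section $C_0$ mapping to $C$. We have $C_0^2<0$, since otherwise the deformations of $C_0$ would move $C$ out of $Z$. The map $N_1(\Sigma)\to N_1(X')$ is injective, so every curve of $\Sigma$ mapping to $Z$ is numerically proportional to $C_0$, and hence equals $C_0$. Thus a general fiber of $\psi$ meets $Z$ in one point, and $Z\simeq Y$ is smooth.

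Now $\loc(V_x)=Z$ gives $-K_Z\cdot V=5$, so $Z\simeq\PP^4$ by \ref{known}(a), and $Z\cdot V=4-5=-1$. A $\PP^1$-bundle over $\PP^4$ having a section with normal bundle $\Ol(-1)$ is $\Bl_p\PP^5$, which was excluded.
\end{proof}

Fix such a family $V$. For general $x$ the curves of $V_x$ are free, so $Z_x=\loc(V_x)$ has pure dimension three. Let $G'\subset X'$ be the closed set swept out by the cycles of $\V$ which meet $S$. By (\ref{sec}) and $(*)$:
\begin{itemize}
\item[$(**)$] \emph{a cycle of $\V$ which meets $S$ and is not contained in $S$ is irreducible, meets $S$ in one point, and lifts to a $1$-curve of $E$-degree one on $X$.}
\end{itemize}

\begin{proposition}\label{key}
If $G'\ne X'$, then $S$ contains a cycle of $\V$, and $\rho_{X'}=1$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{$S$ contains a cycle of $\V$.}

For general $x$ the threefold $Z_x$ misses $S$, so $Z_x\cdot S=0$. Let $x$ tend along a curve to a point $p\in S$. Then $Z_x$ specializes to an effective $3$-cycle $Z_0$ through $p$, each point of which is joined to $p$ by a cycle of $\V$. Since $Z_0\cdot S=0$, the point $p$ cannot be the only point of $Z_0\cap S$. So some cycle of $\V$ passes through two points of $S$, and it lies in $S$ by $(**)$.

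\medskip
Call a $1$-curve \emph{good} if it is numerically proportional to $V$ or to a $1$-curve in $S$, and \emph{bad} otherwise. By Step 1, good curves and $V$-curves have their classes in $N_1(S)$.

\medskip\noindent
\textbf{Step 2.} \emph{There are no bad curves, and every prime divisor meets $S$.}

Bad curves miss $S$. By \ref{dim}(a), the locus of a bad family $U$ is a divisor, or a threefold $\Phi=\loc(U_y)$ with $N_1(\Phi)=\gen{[U]}$. Let $\Omega$ be the union of these threefolds and of all prime divisors disjoint from $S$. We claim that a $1$-curve or $V$-curve $C$ which meets $\Omega$ lies in $\Omega$.

Suppose not. Then $C$ is not bad, so $[C]\in N_1(S)$. Therefore $C$ has degree zero on the divisors disjoint from $S$, and misses them. So $C$ meets one of the threefolds $\Phi$, say at $y$. No good family $W$ has $y$ in its locus: otherwise, by \ref{dim}(b) and $(*)$, $\loc(W)_\Phi$ would contain a divisor through $y$ disjoint from $S$. Thus $C$ lies in the locus of no family of $1$-curves. It follows that $C$ is a $V$-curve and that $V_z$ is proper for general $z\in C$. A component of $\loc(V_z)$ through $y$ has dimension at least three, so it meets $\Phi$ in a curve. This makes a bad class proportional to $V$, and the claim is proved.

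The fibration defined by $V$ and all the families of $1$-curves has a base of dimension at most two. A horizontal family for it would consist of $1$-curves by \ref{rc}, which is absurd. So any two points of $X'$ are joined by a chain of $1$-curves and $V$-curves. As $\Omega$ misses $S$, the claim shows that $\Omega$ is empty.

\medskip\noindent
\textbf{Step 3.} \emph{$\rho_{X'}=1$.}

No family $W$ of $1$-curves is dominating, since $\loc(W)_{Z_x}$ would contain a divisor disjoint from $S$. So if a $W$-curve passes through $p\in S$, then $\loc(W_p)=S$ by \ref{dim}(a) and $(*)$, and $W$ is proportional to $V$ by Step 1. With Step 2, this shows that all $1$-curves are proportional to $V$.

If $\rho_{X'}\ge2$, some extremal ray does not contain $[V]$, and so contains no $1$-curves. By \ref{dim}(c), either it is of fiber type with fibers of dimension at least three, or it contracts a divisor to a point. In the first case the fiber through $x$ meets $Z_x$ in a curve, so the ray contains $[V]$. In the second case \ref{even}(b) gives a dominating family of $1$-curves. Both are impossible.
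\end{proof}

\section{Cases (b)--(d)}\label{two}

In this section $\rho_X=2$, so $X'$ is Fano by Lemma \ref{fano}. Let $R$ be the second extremal ray of $X$ and $\f:X\to Y$ its contraction. A nonzero effective divisor is positive on $f$ or on $R$; in particular $E\cdot R>0$.

\subsection{Classification of $X'$}

\begin{proposition}\label{nef}
If $X'\not\simeq\PP^5$, then $D=H-E$ is nef, $D\cdot R=0$, and $\f$ is not small.
\end{proposition}

\begin{proof}
Let $V$ and $G'$ be as in Section \ref{start}. We first show that $\dim G'\ge4$. Otherwise we can choose a complete irreducible curve $B\subset X'\setminus G'$ through a general point $x$, with $B\not\subset Z_x$. For general $b\in B$ we have $b\notin Z_x$, that is, $x\notin Z_b$. So the components of $Z_b$ contain $b$ but not $B$, and they must move with $b$. Hence the cycles of $\V$ meeting $B$ sweep out a closed set of dimension at least four which misses $S$. This contradicts $\rho_{X'}=1$.

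By $(**)$, $X$ has a family $W$ of $1$-curves with $E\cdot W=1$ whose locus $G$ is $X$ or a prime divisor other than $E$. As $D\cdot W=0$ and $D\cdot f=2$, it suffices to show that $[W]\in R$. Suppose not, so that $D\cdot R<0$. By \ref{even}(c), no family of $1$-curves of $E$-degree one is then dominating. So $G$ is a divisor and $G'\ne X'$.

Let $Z$ be a component of a general $Z_x$, viewed as a threefold in $X$ disjoint from $E$. It meets $G$ because $\sigma(G)$ is ample. By \ref{dim}(b), $G=\loc(W)_Z$ and $D$ is nef on $G$. In particular $G$ contains no curve of $R$. Let $m$ be the largest dimension of a fiber of $\f$.

\medskip\noindent
\textbf{Case $m\ge3$.} By Proposition \ref{key}, $S$ contains a rational curve $C$ with $H'\cdot C\le2$. On its normalization $\E$ is a sum of line bundles of degree at least one, so $D=2H-\sigma^*H'$ is nef on $\sigma^{-1}(C)$. If $\Phi$ is a fiber of dimension $m$, then $\dim(\Phi\cap E)\ge2$ and $\sigma$ is finite on $\Phi$. So $\Phi\cap E$ maps onto $S$, and $\sigma^{-1}(C)$ contains a curve of $R$. This is a contradiction.

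\medskip\noindent
\textbf{Case $m=2$.} Since $G$ contains no curve of $R$, we have $G\cdot R=0$ and $G\cap\Exc(\f)=\emptyset$. So $\f$ is birational, and $\Exc(\f)$ is a divisor by \ref{even}(a). Neither $G$ nor $\Exc(\f)$ is positive on $R$, so both are positive on $f$. Then they meet inside each nontrivial fiber $\PP^2$ of $\sigma$, a contradiction.

\medskip\noindent
\textbf{Case $m=1$.} Here $\f$ is a $\PP^1$-bundle, with relative canonical class $K_\f$. Let $T$ be a component of $E\cap\f^{-1}(\f(Z))$. It is a threefold, and $\f$ is finite on $Z$ and on $T$. Given a curve $\Gamma\subset T$, choose a smooth curve $B$ with finite maps $s_1:B\to\Gamma$ and $s_2:B\to Z$ such that $\f s_1=\f s_2$. These define disjoint sections of $X\times_YB$, so
$$\deg s_1^*K_\f=-\deg s_2^*K_\f .$$
The space $N^1(X)$ is spanned by $K_\f$ and $\f^*N^1(Y)$, so the class of $s_1$ is a fixed linear function of the class of $s_2$. The latter lies on the line $E^\perp$. Hence all curves in $T$ are numerically proportional. As $\dim T>\dim S$, the map $\sigma$ contracts one of them, and so contracts $T$ to a point. This is impossible.
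\end{proof}

\begin{proposition}\label{four}
If $X'\not\simeq\PP^5$, then $X'$ has index four.
\end{proposition}

\begin{proof}
The divisor $-K_X-E=H+D$ is ample. So $E$ is Fano and $R^1\f_*\Ol_X(-E)=0$. Therefore $\f_*\Ol_E=\Ol_{\f(E)}$, and $E\to\f(E)$ is a Fano--Mori contraction. Moreover $D_{|E}$ is not ample. Otherwise $E\simeq\f(E)$ and the fibers of $\f$ have dimension at most one, so $E\simeq Y$ by \ref{even}(a), whereas $\rho_E\ge2$ and $\rho_Y=1$.

\medskip\noindent
\textbf{Step 1.} \emph{$H'_{|S}$ is divisible by two.}

As $D_{|E}$ is nef, so is the $\QQ$-twist of $\E$ by $-\frac12H'$. By (\ref{adj}) its first Chern class is $-K_S-\frac12H'$, so $S$ is a del Pezzo surface. Let $C\subset S$ be a smooth rational curve with $h=H'\cdot C$ odd, and write $\E_{|C}=\bigoplus_1^3\Ol(a_i)$. Then
\begin{equation}\label{par}
a_i\ge\frac{h+1}2,\qquad -K_S\cdot C=\sum a_i-h\ge\frac{h+3}2 .
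\end{equation}

Suppose that $S\not\simeq\PP^2$. Then the unimodular lattice $\Pic(S)$ is generated by smooth rational curves with $-K_S\cdot C\le2$, and it suffices to show that $h$ is even on them. If $h$ is odd, (\ref{par}) gives $h=a_i=1$ and $C^2=0$. So $C$ is a $1$-curve with trivial normal bundle in $X'$, and $1$-curves cover $X'$. Since $\rho_{X'}=1$, this contradicts Proposition \ref{famV}.

Suppose that $S\simeq\PP^2$ and that $h$ is odd on lines. By (\ref{par}), $h$ is $1$ or $3$, and $\E(-\frac{h+1}2)$ has type $(1,0,0)$ or $(0,0,0)$, respectively, on every line. So it is nef. If $\xi$ is its tautological class, then $D_{|E}=2\xi+\sigma^*\Ol(1)$ is ample, a contradiction.

\medskip\noindent
\textbf{Step 2.} \emph{$H'$ is divisible by two.}

The restriction $H^2(Y,\ZZ)\to H^2(\f(E),\ZZ)$ is bijective. This is clear if $\f$ is of fiber type, for then $\f(E)=Y$. If $\f$ is divisorial, then $\f(E)$ supports an ample divisor and contains $\f(\Exc(\f))$. Its complement $U$ is a smooth affine fivefold, so $H^i(Y,\f(E);\ZZ)=H_{10-i}(U,\ZZ)=0$ for $i\le4$.

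Write $D=\f^*D_Y$. By Step 1, $D_{|E}$ is twice a line bundle, which descends to $\f(E)$ by the contraction theorem. Hence $c_1(D_Y)$ is divisible by two on $\f(E)$, and so on $Y$. Since $\Pic(X)=H^2(X,\ZZ)$, both $D$ and $H'=\sigma_*D$ are divisible by two. The index of $X'$ is at most six, so it is four.
\end{proof}

By Fujita's classification \cite{Fu2}, $X'$ is therefore $\PP^5$ or some $V_d$ with $1\le d\le5$. Here $V_3\subset\PP^6$ is a cubic, $V_4\subset\PP^7$ is an intersection of two quadrics, and $V_5\subset\PP^8$ is a hyperplane section of $\GG(1,4)$.

\subsection{Classification of $S$}

Let $A$ denote the ample generator of $\Pic(X')$ and its pull-back to $X$. Let $r$ be the index of $X'$, and let $s$ and $g$ be the degree and the sectional genus of $(S,A)$. Then
\begin{equation}\label{num}
\begin{gathered}
A^4E=A^3E^2=0,\qquad A^2E^3=s,\\
AE^4=c_1(N)\cdot A=(r-1)s+2g-2,\qquad E^5=c_1(N)^2-c_2(N).
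\end{gathered}
\end{equation}

\begin{proposition}\label{p5}
If $X'\simeq\PP^5$, we are in one of the cases {\rm(b1)--(b6), (c1), (c2), (d1), (d2)}.
\end{proposition}

\begin{proof}
A plane gives (b1), so assume that $s\ge2$. By (\ref{sec}), a general hyperplane section $C$ of $S$ has no trisecant lines. Put $L=2A-E$; it has degree zero on the strict transforms of the secant lines.

If $S$ spans a $\PP^3$, it is a quadric. If $S$ spans a $\PP^4$, the projection from a point of $C$ embeds $C$ in a plane. So $g=(s-2)(s-3)/2$, and Castelnuovo's bound $g\le(s-2)^2/4$ leaves $(s,g)=(3,0)$ or $(4,1)$. Thus $S$ is a cubic scroll or an intersection of two quadrics in $\PP^4$.

These three surfaces are cut out by quadrics, so $L$ is spanned and supports $R$. As $(A-E)\cdot R<0$, the locus $\Exc(\f)$ is the strict transform of the span of $S$. The quadrics through $S$ map it onto a point, $\PP^2$ and $\PP^1$ respectively. This gives (d1), (c2) and (d2). For the Veronese surface, $|L|$ is the inversion of symmetric $3\times3$ matrices. It contracts the secant cubic onto a surface, and we get (c1).

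In all other cases the secant lines cover $\PP^5$, by Severi's theorem. They lift to $1$-curves, so by \ref{even}(c) $\f$ is of fiber type and $L$ is nef. Hence
$$0\le A^2L^3=8-s,\qquad 0\le AL^4=14-3s+2g .$$
For $s=4,5,6,7,8$, Castelnuovo's bound in $\PP^4$ is $g\le0,1,2,3,5$. So $(s,g)$ is $(4,0)$, $(5,1)$, $(6,2)$ or $(8,5)$. By the classical results of del Pezzo and Castelnuovo (see \cite{Io}), the smooth nondegenerate surfaces in $\PP^5$ with one of the first three pairs of invariants are the Veronese surface and the surfaces (b3)--(b6). In the last case $C$ is a canonical curve without trisecants, hence a complete intersection of three quadrics by the Enriques--Petri theorem. As $C$ is projectively normal, its equations lift to $S$, and we get (b2).
\end{proof}

\begin{proposition}
If $X'\simeq V_d$, we are in one of the cases {\rm(b7)--(b13), (c3)}.
\end{proposition}

\begin{proof}
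Now $L=A-E=\frac12D$ is nef and supports $R$. So $N^*\otimes A$ is nef, and so is its determinant $-K_S-A$. In particular $g\le1$.

If $g=1$, then $-K_S-A$ is numerically trivial. So $N^*\otimes A$ is trivial on rational curves, hence trivial. Thus $E=S\times\PP^2$ and $\f_{|E}$ is the second projection. Since $E\subset\Exc(\f)$ and $E\cdot R>0$, the map $\f$ is of fiber type, with $Y=\PP^2$ and $L=\f^*\Ol(1)$. The three sections of $L$ give sections of $A$ which vanish simultaneously only on $S$ and generate $N^*\otimes A$. This is (b7).

If $g=0$, then $0\le AL^4=d-s-2$. So $S$ is a plane and $d\ge3$, a quadric and $d\ge4$, or a cubic scroll and $d=5$. We claim that the span $\Lambda$ of $S$ satisfies $X'\cap\Lambda=S$ as schemes. This is clear for a plane. In the other cases $X'$ is cut out by quadrics, and every point of $\Lambda\setminus S$ lies on a line meeting $S$ in length at least two. If that point were in $X'$, the line would lie in $X'$, against (\ref{sec}). So $X'\cap\Lambda=S$ as sets. Hence the equations of $X'$ restrict to all the quadrics of $\Lambda$ through $S$, since fewer quadrics do not cut out $S$. This proves the claim.

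It follows that $L$ is spanned by $d+2-s$ sections. So $\f$ is of fiber type unless $S$ is a plane in $V_5$. For $d\le4$ we get (b8)--(b10). Let now $d=5$, and let $(\alpha,\beta)$ be the bidegree, so that $\alpha+\beta=s$.

Suppose that $s\ge2$. If $\alpha=0$, the lines parametrized by $S$ sweep out only a surface; this is then a plane, and $s=1$. If $\beta=0$, the dual planes sweep out only a threefold, which is then a hyperplane. So the lines pass through one point and $\Lambda\subset X'$, against the claim. Thus $\alpha,\beta\ge1$, and a quadric is as in (b12). A cubic scroll lies in no $\GG(1,3)$, as otherwise $\dim(X'\cap\Lambda)\ge3$. If $\alpha=1$, its lines would sweep out a hyperplane. So its bidegree is $(2,1)$, which is (b13).

Suppose that $S$ is a plane. The restrictions of $c_1$ and $c_2$ of $\GG(1,4)$ to $S$ have degrees $5$ and $11\alpha+12\beta$. This gives $c_1(N)=1$ and $c_2(N)=1+\beta$, so by (\ref{num})
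$$A^3L^2=5,\qquad A^2L^3=4,\qquad AL^4=2,\qquad L^5=\beta .$$
If $\beta=0$, then $\f$ is of fiber type and we get (b11). If $\beta=1$, then $\f$ is birational, hence divisorial. The exceptional divisor has zero product with $L^4$, so it is proportional to $2L-A$. Its image is a surface, because $AL^3(2L-A)=0$ and $A^2L^2(2L-A)=3$. This is (c3).
\end{proof}

\section{Cases (e)--(g)}\label{three}

In this section $\rho_X\ge3$.

\begin{proposition}\label{big}
Either $(X',S)$ is as in {\rm(f1)}, or $X'$ is one of $\Bl_p\PP^5$, $\Bl_\pi\PP^5$, $\PP^1\times\QQ^4$, $\PP^1\times\PP^1\times\PP^3$, or a divisor of type $(1,1)$ in $\PP^2\times\PP^4$.
\end{proposition}

\begin{proof}
Assume that $X'\not\simeq\Bl_p\PP^5$. By Lemma \ref{fano}, Proposition \ref{key} and $(**)$, $X$ has a dominating family $W$ of $1$-curves with $E\cdot W>0$. A general $W$-curve meets a fiber $P\simeq\PP^2$ of $\sigma$. By \ref{dim}(b) it lies in a component of $\loc(W)_P$ of dimension at least three. So the images of the $W$-curves in $X'$ form a closed covering family whose general equivalence class has dimension at least three. By \ref{known}(d) they are contracted by an elementary Mori contraction $\theta:X'\to B$. We have $\dim B\in\{1,2\}$ and $\theta(S)=B$. Let $T$ be a general fiber.

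\medskip\noindent
\textbf{Case $\dim B=2$.} Here $T$ is a Fano threefold of even index, and $T\cap S$ is finite and nonempty. By $(*)$, $T$ is not covered by $1$-curves, so $T\simeq\PP^3$ by \ref{known}(a). Its lines are $2$-curves, so $T\cap S$ is one point and $S\to B$ is birational. The generic fiber of $\theta$ thus has a rational point, and $\Ol_T(1)$ extends to $X'$. Being elementary, $\theta$ contracts no divisor to a point, so it is equidimensional. By \ref{known}(c), $B$ is smooth and $X'=\PP_B(\G)$ with $\G$ of rank four.

If $X'$ is not Fano, then $S\simeq\PP^2\simeq B$ is a section with $N^*=\Ol(1)^3$. Up to twist, $\G$ is an extension of $\Ol$ by $\Ol(1)^3$. It splits, and we get (f1).

Suppose that $X'$ is Fano. Let $C\subset B$ be a smooth rational curve, and write $\G_{|C}=\bigoplus\Ol(a_i)$ with $a_0$ minimal. The minimal section over $C$ has anticanonical degree
$$-K_B\cdot C-\sum(a_i-a_0),$$
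which must be positive and even. So $C^2\ge0$, and the rational surface $B$ is $\PP^1\times\PP^1$ or $\PP^2$. In the first case a twist of $\G$ is trivial on both rulings, so $X'=\PP^1\times\PP^1\times\PP^3$. In the second a twist of $\G$ has type $(1,0,0,0)$ on all lines. By Lemma \ref{unif}, $X'$ is then $\Bl_\pi\PP^5$ or the divisor of type $(1,1)$.

\medskip\noindent
\textbf{Case $\dim B=1$.} Here $B\simeq\PP^1$ and $S\not\simeq\PP^2$, so $X'$ is Fano. By \ref{even}(b) there is a $\PP^1$-bundle $\psi:X'\to Y$ with $\rho_Y=1$ which is finite on $T$, say of degree $k$. Write $2T+kK_\psi\equiv\psi^*\delta$. On the ruled surface over any curve of $Y$ we have $T^2=K_\psi^2=0$, and so $\delta\equiv0$. Hence the ramification divisor $(K_\psi+T)_{|T}$ of $T\to Y$ is zero. As $Y$ is rationally connected, it is simply connected, and $k=1$. The finite birational map $(\theta,\psi)$ identifies $X'$ with $\PP^1\times Y$. By $(*)$, $S=\PP^1\times\Gamma$ for a smooth curve $\Gamma$.

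The fourfold $Y$ is Fano of even index. Suppose that it has a family $U$ of $1$-curves. By \ref{dim}(a), $\loc(U)$ has codimension at most one, so it contains a point $y\in\Gamma$. By $(*)$, $\loc(U_y)=\Gamma$, so $U$ is dominating by \ref{dim}(a). Also $\Gamma$ is an equivalence class, so the fibration defined by $U$ is nonconstant. This contradicts $\rho_Y=1$. Hence $Y$ has no $1$-curves, and $Y\simeq\QQ^4$ by \ref{known}(b).
\end{proof}

\begin{theorem}
If $\rho_X\ge3$, we are in one of the cases {\rm(e1)--(e4), (f1)--(f4), (g1)}.
\end{theorem}

\begin{proof}
We apply (\ref{sec}) to the five manifolds of Proposition \ref{big}.
\begin{itemize}
\item On $\PP^1\times\PP^1\times\PP^3$ both rulings consist of $1$-curves, and we get (g1).

\item On $\Bl_p\PP^5$ the fibers of the projection to $\PP^4$ are $1$-curves, so $S$ is the preimage of a curve $\Gamma$. It meets the exceptional $\PP^4$, whose lines are $2$-curves, in a copy of $\Gamma$. So $\Gamma$ is a line, and we get (f3).

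\item On $\Bl_\pi\PP^5$ the lines in the exceptional fibers are $1$-curves. So either $S$ is such a fiber, which is (f2), or $S$ is a surface in $\PP^5\setminus\pi$. In the latter case a general $\PP^3\supset\pi$ meets $S$ in $\deg S$ points. Its lines are $2$-curves, so $\deg S=1$, which is (f4).

\item On the divisor $\{x_0y_0+x_1y_1+x_2y_2=0\}\subset\PP^2\times\PP^4$, the fibers over $\PP^4$ are planes over the line $\ell=\{y_0=y_1=y_2=0\}$, and lines elsewhere. The lines in these fibers are $1$-curves. So either $S$ is one of the planes, which is (e3), or $S$ is the preimage of a curve $\Gamma$ disjoint from $\ell$. The fibers over $\PP^2$ are the hyperplanes containing $\ell$, and their lines are $2$-curves. So $\deg\Gamma=1$, which is (e4).

\item On $\PP^1\times\QQ^4$ we have $S=\PP^1\times\Gamma$. If $\Gamma$ is a line, we get (e1). Otherwise no secant or tangent line of $\Gamma$ lies in $\QQ^4$. So the hyperplane tangent to $\QQ^4$ at $y\in\Gamma$ meets $\Gamma$ only at $y$. The multiplicity there is two: if $b$ is the bilinear form of $\QQ^4$ and $\gamma$ is a local parametrization of $\Gamma$, then $b(\gamma,\gamma'')=-b(\gamma',\gamma')\ne0$. Hence $\Gamma$ is a conic whose plane is not in $\QQ^4$, which is (e2).
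\end{itemize}

It remains to find the cones. In cases (e1), (e2) and (g1), $X$ is a product of copies of $\PP^1$ with $\Bl_\Gamma\QQ^4$ or $\Bl_p\PP^3$. The second ray of the last factor is contracted by the projection from the span of the center, so it is of fiber type.

In case (f1), projection from $S$ gives $X=\PP_{\PP^2\times\PP^2}(\Ol\oplus\Ol(1,1))$. Its rays correspond to the bundle map and to the two projections of $E=\PP^2\times\PP^2$.

In the other cases $X$ is the closure of the graph of one or two linear projections. It thus lies in
$$\PP^2\times\PP^4\times\PP^3,\quad\PP^2\times\PP^4\times\PP^2,\quad\PP^5\times\PP^4\times\PP^2,\quad\PP^5\times\PP^2\times\PP^2$$
in cases (e3), (e4), (f2)--(f3) and (f4) respectively. Each projection of $X$ to two of the factors contracts a curve. Since $\rho_X=3$, these three curves span $\NE(X)$. In (e3) and (e4), the two projections other than $\sigma$ have four-dimensional image. In (f2)--(f4), one projection has four-dimensional image, and the other two are the blow-downs obtained by blowing up the two linear centers in either order.
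\end{proof}

Together with Lemma \ref{point} and Section \ref{two}, this proves Theorem \ref{main}.

\end{document}
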